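# Sharp growth conditions for constrained semilinear elliptic systems on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The system $\mathcal P[u]=f(x,u,\partial u)$ on $\mathbb R^N$ is studied under the constraint $u(x)\in K(x)$. The sets $K(x)$ are convex, bounded by a function in $L^2\cap L^p$ and invariant under the flow of $\mathcal P$, and $f$ is tangent to them. For every $N\ge2$ and $2\le p\le\infty$ we determine exactly which growth rates $|u|^s+|\partial u|^q$ of $f$ guarantee a weak solution, and which guarantee a strong one. For $p=2$ this extends a theorem of Kryszewski and Siemianowski to the critical exponents if $N\ge4$, and beyond them if $N\le3$. The proofs use a variational inequality, a gain of integrability for invariant constraints, and a family of systems without solutions.

## 1. Introduction

This paper concerns solutions $u\in H^1(\mathbb R^N,\mathbb R^M)$ of
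$$\mathcal P[u]=f(x,u,\partial u),\qquad u(x)\in K(x)\quad\text{for a.a. }x.\tag{1}$$
Here $\mathcal P$ is a linear second order elliptic operator in divergence form, which may couple the components of $u$, and $K(x)\subset\mathbb R^M$ is compact and convex. Such solutions are steady states of reaction–diffusion processes whose unknowns must respect given bounds. Two structural conditions are natural: the linear flow $u_t+\mathcal P[u]=0$ preserves the constraint, and $f$ does not point out of it. We ask how fast $f$ may grow before these conditions cease to produce a solution.

The method of invariant sets goes back to Weinberger [21], Chueh, Conley and Smoller [5] and Amann [1]. Moving rectangles appear in Kuiper [14], and [10] describes the linear systems that leave a convex body invariant. An abstract approach through resolvent invariance and tangency was developed in [6, 11, 12], for operators with compact resolvent.

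The closest earlier result, and the strongest known to us for (1), is due to Kryszewski and Siemianowski [13, Theorem 3.4]. They suppose that $m(x):=\max_{y\in K(x)}|y|$ is in $L^2$ and that
$$|f(x,u,\xi)|\le\beta(x)+c(|u|^s+|\xi|^q),\qquad \beta\in L^2,\quad s,q\ge1,\tag{2}$$
with $s<\frac{N+4}N$ and $q<\frac{N+4}{N+2}$. They also require constant leading coefficients satisfying the Legendre condition, and invariance on each ball of an exhausting sequence. A constrained degree and tail estimates then give a solution in $H^1\cap H^2_{loc}$.

We show that for $m\in L^2$ the exact range of exponents is the following.

| | range in [13] | necessary and sufficient range |
|---|---|---|
| $N\ge4$ | $s<\frac{N+4}N,\ q<\frac{N+4}{N+2}$ | $s\le\frac{N+4}N,\ q\le\frac{N+4}{N+2}$ |
| $N=3$ | $s<\frac73,\ q<\frac75$ | $s<3,\ q<\frac32$ |
| $N=2$ | (the estimates are written for $N\ge3$) | $s<\infty,\ q<2$ |

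Within this range there is a solution in $H^2(\mathbb R^N,\mathbb R^M)$. For it we need only Lipschitz leading coefficients, the Legendre–Hadamard condition, invariance on $\mathbb R^N$ itself, and a weaker form of tangency. Outside the range there is a system of two equations with $\mathcal P=-\Delta+I$ that meets every other hypothesis of [13] and has no weak solution. Theorem 3.3 gives the corresponding classification for $m\in L^2\cap L^p$, for every $2\le p\le\infty$.

The proof has three parts. First, we truncate $f$ rather than the domain and solve a variational inequality. Its solution satisfies the equation, by the regularity argument of Brezis and Stampacchia [3] combined with the classical use of inwardness in equilibrium theorems (cf. [4]). The a priori bounds come from interpolation, as in Pohozaev [19] and in [13]. The pointwise bound $|u|\le m$ provides the small constant needed at the critical exponents.

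Second, invariance alone forces $m\in L^p$ whenever $2\le p<\infty$ and $(N-2)p<N$. For scalar constraints this is the familiar integrability of supersolutions. We prove it for general systems and convex sets, using the projection inequality behind Ouhabaz's criterion [18] and Davies' exponential weights [7].

Third, we construct systems in which each component forces the other to oscillate on a smaller scale. They include a bounded constraint with quadratic growth in $\partial u$. This contrasts with the scalar theory [2], where quadratic growth between bounded sub- and supersolutions is harmless.

After fixing the notation and the hypotheses, we treat arbitrary open sets in Section 2. Section 3 contains the main result. Section 4 provides the abstract existence result, examples of constraints and the counterexamples.

### 1.1. Preliminaries

Let $\Omega\subseteq\mathbb R^N$ be open, $N\ge1$. We put $X:=L^2(\Omega,\mathbb R^M)$ and $V:=H^1_0(\Omega,\mathbb R^M)$, with $\|v\|_V^2:=\|v\|_2^2+\|\partial v\|_2^2$. Here $\partial v$ is the Jacobian matrix and $\|\cdot\|_p$ is the $L^p$-norm. The scalar products of $\mathbb R^M$ and $X$ are $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_X$. Open balls are denoted by $B(x,t)$, and $B_t:=B(0,t)$. The letter $c$ stands for a positive constant that may change, and $\asymp$ means equality up to such factors.

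The tangent cone to a closed convex set $K\subset\mathbb R^M$ at $y\in K$ is
$$T_K(y):=\{v\mid \operatorname{dist}(y+hv,K)=o(h)\text{ as }h\to0^+\}.$$
All Gagliardo–Nirenberg inequalities below are special cases of [17, Lecture II].

### 1.2. The problem and general assumptions

We consider (1) on $\Omega$, with the Dirichlet condition expressed by $u\in V$.

**Assumption 1.1.** The operator
$$\mathcal P[u]=-\sum_{i,j}\partial_i(A^{ij}\partial_ju)-\sum_i\partial_i(D^iu)+\sum_iB^i\partial_iu+Cu$$
has coefficients in $L^\infty(\Omega,\mathbb R^{M\times M})$. Its bilinear form
$$\mathcal B[u,v]:=\int_\Omega\Big(\sum_{i,j}\langle A^{ij}\partial_ju,\partial_iv\rangle+\sum_i\langle D^iu,\partial_iv\rangle+\sum_i\langle B^i\partial_iu,v\rangle+\langle Cu,v\rangle\Big)dx$$
satisfies Gårding's inequality: for some $\alpha>0$ and $\omega\ge0$,
$$\mathcal B[v,v]+\omega\|v\|_2^2\ge\alpha\|v\|_V^2,\qquad v\in V.\tag{1.1}$$

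For uniformly continuous $A^{ij}$, (1.1) is equivalent to the Legendre–Hadamard condition [16, Theorem 4.6]. Let $\mathbf A$ be the sectorial operator in $X$ determined by $\mathcal B$. Put $J_h:=(I+h\mathbf A)^{-1}$ for $h>0$, $h\omega<1$. Then $J_hu\to u$ in $X$ as $h\to0^+$, and $\mathbf AJ_hu=h^{-1}(u-J_hu)$.

**Assumption 1.2.**

1. The map $x\mapsto K(x)\subset\mathbb R^M$ is measurable, with nonempty compact convex values.
2. The function $m(x):=\max_{y\in K(x)}|y|$ belongs to $L^2(\Omega)$.
3. The set $\mathbf K:=\{u\in X\mid u(x)\in K(x)\text{ a.e.}\}$ satisfies $e^{-t\mathbf A}\mathbf K\subset\mathbf K$ for $t\ge0$.

Condition (3) is equivalent to $J_h\mathbf K\subset\mathbf K$ for all $h>0$ with $h\omega<1$ (see, e.g., [13, Proposition 4.4]). In particular, $\mathbf K\cap V$ is dense in $\mathbf K$. The metric projection $\pi:X\to\mathbf K$ acts pointwise: $(\pi u)(x)$ is the point of $K(x)$ nearest to $u(x)$.

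**Assumption 1.3.**

1. For a.a. $x$ the map $f(x,\cdot,\cdot):K(x)\times\mathbb R^{M\times N}\to\mathbb R^M$ is continuous, and $\mathbf F(u):=f(\cdot,u,\partial u)$ is measurable for each $u\in\mathbf K\cap V$.
2. For each $u\in\mathbf K\cap V$ we have $\mathbf F(u)(x)\in T_{K(x)}(u(x))$ a.e.

The measurability in (1) is needed for the problem to make sense. It holds, for instance, when $f$ is the restriction of a Carathéodory map.

The exponents in (2) enter the results only through
$$\sigma:=\max\Big\{s,\frac q{2-q}\Big\},\qquad\text{with }\sigma:=\infty\text{ if }q\ge2.\tag{1.2}$$
The restriction in [13] is precisely $\sigma<1+4/N$. If $\sigma<\infty$, then (2) and $|u|\le m$ imply, with another $\beta\in L^2$,
$$|f(x,u,\xi)|\le\beta(x)+c\big(|\xi|+|u|^\sigma+|\xi|^{2\sigma/(\sigma+1)}\big).\tag{1.3}$$
A bound of the form (1.3) remains true when $\sigma$ is increased.

**Definition 1.4.** A *weak solution* of (1) is a function $u\in\mathbf K\cap V$ such that $\mathbf F(u)\in L^1_{loc}$ and $\mathcal B[u,\varphi]=\int_\Omega\langle\mathbf F(u),\varphi\rangle\,dx$ for all $\varphi\in C_0^\infty(\Omega,\mathbb R^M)$. It is *strong* if also $u\in H^2_{loc}$.

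**Remark 1.5.** The hypotheses of [13, Theorem 3.4] imply ours. Tangency is assumed there for all $u\in K(x)$ and all $\xi$, which gives Assumption 1.3 (2). Invariance is assumed for the Dirichlet problems on balls $B_{R_n}$ with $R_n\to\infty$. To deduce Assumption 1.2 (3), take $g\in\mathbf K$. Let $v_n$ be the Dirichlet resolvent on $B_{R_n}$ applied to $g$, extended by zero. The $v_n$ are Galerkin approximations of $J_hg$ for the coercive form $\langle\cdot,\cdot\rangle_X+h\mathcal B$, so $v_n\to J_hg$ in $V$ by Céa's lemma. Since $v_n(x)\in K(x)$ a.e. in $B_{R_n}$, we get $J_hg\in\mathbf K$.

## 2. General domain

In this section $\Omega$ is any open set, Assumptions 1.1–1.3 hold, and $m\in L^p(\Omega)$ for some $2\le p<\infty$.

**Lemma 2.1.** *Let $2\le r\le\max\{2+2p/N,\,p\}$ and $Z:=\{w\in V\mid |w|\le2m\text{ a.e.}\}$.*

(i) *For every $\varepsilon>0$ there is $c(\varepsilon)$ such that $\|w\|_r^r\le\varepsilon\|w\|_V^2+c(\varepsilon)$ for $w\in Z$.*

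(ii) *Every sequence in $Z$ that is bounded in $V$ has a subsequence converging weakly in $V$, almost everywhere, and strongly in $L^2$, $L^p$ and $L^r$.*

*Proof.* Rellich's theorem and a diagonal argument give a subsequence converging weakly in $V$ and a.e. By dominated convergence it converges in $L^2$ and $L^p$. If $r\le p$, then $m\in L^r$ and both assertions follow.

Otherwise it suffices to consider $r=2+2p/N$, since $|w|^{r'}\le|w|^2+|w|^r$ for $2\le r'\le r$. Extending functions by zero, we have the Gagliardo–Nirenberg inequality
$$\|w\|_r^r\le c\|\partial w\|_2^2\|w\|_p^{r-2}.\tag{2.1}$$
Applied to the difference between the subsequence and its limit, it completes (ii). For (i), let $w_k:=(|w|-k)^+$ with $k>0$. Then $w_k\le(2m-k)^+$ and $|w|^r\le(2k)^{r-2}|w|^2+2^rw_k^r$. By (2.1),
$$\|w\|_r^r\le4(2k)^{r-2}\|m\|_2^2+c\|(2m-k)^+\|_p^{r-2}\|w\|_V^2 .$$
The coefficient of $\|w\|_V^2$ tends to $0$ as $k\to\infty$. $\square$

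The next theorem also allows a small quadratic term. Smallness conditions of this kind are classical for systems; see [9].

**Theorem 2.2.** *Let $1\le\sigma\le1+\max\{2p/N,\,p-2\}$. Suppose that*
$$|f(x,u,\xi)|\le\beta(x)+c\big(|\xi|+|u|^\sigma+|\xi|^{2\sigma/(\sigma+1)}\big)+a(x)|\xi|^2,\tag{2.2}$$
*where $\beta\in L^2(\Omega)$, $0\le a\in L^\infty(\Omega)$ and $\kappa:=\operatorname{ess\,sup}_x\, a(x)\operatorname{diam}K(x)<\alpha$. Then (1) has a weak solution.*

*Proof.* Put $r:=\sigma+1$. Then Lemma 2.1 applies, and $2\sigma/(\sigma+1)=2-2/r$.

**Step I.** For $u\in\mathbf K\cap V$ define
$$\Phi_n(u):=\mathbf 1_{B_n}\frac{n}{\max\{n,|\mathbf F(u)|\}}\,\mathbf F(u).$$
Then $|\Phi_n(u)|\le\min\{n\mathbf 1_{B_n},|\mathbf F(u)|\}$, and $\Phi_n(u)(x)\in T_{K(x)}(u(x))$ a.e. By dominated convergence, $\Phi_n$ is continuous from $\mathbf K\cap V\subset V$ into $X$. Proposition 4.1 below yields $u_n\in\mathbf K\cap D(\mathbf A)$ with
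$$\mathbf Au_n=\Phi_n(u_n).\tag{2.3}$$

**Step II.** Fix $v\in\mathbf K\cap V$ and $\kappa'\in(\kappa,\alpha)$, and let $w_n:=u_n-v$. We have $|w_n|\le\operatorname{diam}K(\cdot)\le2m$, and hence
$$a|\partial u_n|^2|w_n|\le\kappa'|\partial w_n|^2+c\,a|w_n||\partial v|^2.$$
Test (2.3) with $w_n$. Using (1.1), (2.2) and Hölder's inequality, we obtain
$$\begin{aligned}(\alpha-\kappa')\|w_n\|_V^2\le{}&|\mathcal B[v,w_n]|+c(1+\|u_n\|_V)\|w_n\|_2\\&+c\big(\|u_n\|_r^{r-1}+\|u_n\|_V^{2-2/r}\big)\|w_n\|_r+c\int_\Omega a|w_n||\partial v|^2dx .\end{aligned}\tag{2.4}$$
Suppose that $\|u_n\|_V\to\infty$ along a subsequence. By Lemma 2.1 (i), both $\|u_n\|_r$ and $\|w_n\|_r$ are $o(\|u_n\|_V^{2/r})$. Since $\|w_n\|_2\le2\|m\|_2$ and $a|w_n|\le\kappa$, the right side of (2.4) is $o(\|u_n\|_V^2)$. This is impossible, so $(u_n)$ is bounded in $V$.

**Step III.** Pass to a subsequence converging to some $u\in\mathbf K\cap V$ as in Lemma 2.1 (ii), and use (2.4) with $v=u$. Every term on the right tends to zero, the last one by dominated convergence. Thus $u_n\to u$ in $V$, and we may assume that $\partial u_n\to\partial u$ a.e.

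It follows that $\Phi_n(u_n)\to\mathbf F(u)$ a.e. The right side of (2.2), evaluated at $(u_n,\partial u_n)$, converges in $L^1$ on bounded sets. By Vitali's theorem so does $\Phi_n(u_n)$. Passing to the limit in (2.3), we find that $u$ is a weak solution. $\square$

**Theorem 2.3.** *Let $\Omega$ be $\mathbb R^N$ or a bounded $C^2$ domain, and let $A^{ij}$, $D^i$ be Lipschitz. If (1.3) holds with*
$$1\le\sigma\le1+\max\{2p/N,\,(p-2)/2\},$$
*then (1) has a solution in $H^2(\Omega,\mathbb R^M)$.*

*Proof.* Theorem 2.2 applies with $a=0$. Let $u_n\to u$ be as in its proof. It suffices to bound $(u_n)$ in $H^2$.

By the standard difference quotient estimates (see [16, Chapter 4]), $D(\mathbf A)\subset H^2$ and $\|v\|_{H^2}\le c(\|\mathbf Av\|_2+\|v\|_2)$. Write $q:=2\sigma/(\sigma+1)$. Then (2.3), (1.3) and the bound in $V$ give
$$\|u_n\|_{H^2}\le c\big(1+\|u_n\|_{2\sigma}^\sigma+\|\partial u_n\|_{2q}^q\big).\tag{2.5}$$

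Suppose first that $\sigma\le p/2$, so that $m\in L^{2\sigma}$. The Gagliardo–Nirenberg inequality $\|\partial w\|_{2q}^2\le c\|w\|_{H^2}\|w\|_{2\sigma}$ turns (2.5) into $\|u_n\|_{H^2}\le c(1+\|u_n\|_{H^2}^{q/2})$. Since $q<2$, the bound follows.

In the remaining case we may increase $\sigma$ to $1+2p/N$, so that $q=(N+2p)/(N+p)$. The Gagliardo–Nirenberg inequalities now read
$$\|w\|_{2\sigma}^\sigma\le c\|w\|_{H^2}\|w\|_p^{\sigma-1},\qquad\|\partial w\|_{2q}^q\le c\|w\|_{H^2}\|w\|_p^{q-1}.$$
Given $\varepsilon>0$, choose $\varphi\in C_0^\infty(\Omega,\mathbb R^M)$ with $\|u-\varphi\|_p<\varepsilon$. Then $\|u_n-\varphi\|_p<\varepsilon$ for large $n$. Taking $w=u_n-\varphi$, we deduce from (2.5) that
$$\|u_n\|_{H^2}\le c(\varepsilon^{\sigma-1}+\varepsilon^{q-1})\|u_n\|_{H^2}+c(\varphi,\varepsilon),$$
where the first constant does not depend on $\varepsilon$ or $\varphi$. A small $\varepsilon$ gives the bound. $\square$

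## 3. The problem on $\mathbb R^N$

Now let $\Omega=\mathbb R^N$ and let the $A^{ij}$ be uniformly continuous. For $b>0$, denote by $\mathcal C_b$ the class of operators with the same $A^{ij}$ as $\mathcal P$ and with lower order coefficients bounded by $b$. They satisfy (1.1) with common constants $\alpha',\omega'$.

We use the following linear estimate, which is the time-independent case of the whole-space divergence form estimate of Dong and Kim [8]. Consider a system of the form in Assumption 1.1 whose leading coefficients are uniformly continuous and satisfy the Legendre–Hadamard condition. For $1<t<\infty$ there are $\lambda_0\ge1$ and $c$ such that
$$\lambda\|z\|_t+\lambda^{1/2}\|\partial z\|_t\le c\Big(\|g_0\|_t+\lambda^{1/2}\sum_i\|g_i\|_t\Big)\tag{3.1}$$
whenever $\lambda\ge\lambda_0$ and $z\in W^{1,t}$ solves $\mathcal P[z]+\lambda z=g_0+\sum_i\partial_ig_i$ with $g_0,g_i\in L^t$. The constants depend only on $N,M,t$, the bounds of the coefficients, the ellipticity constant and the modulus of continuity.

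**Lemma 3.1.** *Given $b,\varepsilon>0$, there is $c$ with the following property. For every operator in $\mathcal C_b$ with form $\mathcal B$, every unit cube $Q$ and every unit vector $e\in\mathbb R^M$, there is $\psi\in V$ such that*
$$|\psi-e|\le\varepsilon\ \text{ on }Q,\qquad|\mathcal B[v,\psi]|\le c\|v\|_2\ \text{ for all }v\in V.$$

*Proof.* Let $\varphi:=\zeta e$, where $\zeta$ is a translate of a fixed smooth cut-off function and $\zeta=1$ on $Q$. The formal adjoint $\mathcal P^*$ is a system of the same type. We have $-\mathcal P^*[\varphi]=g_0+\sum_i\partial_ig_i$, where the $g$'s are uniformly bounded and supported in $\operatorname{supp}\zeta$.

Apply (3.1), with $t=2$ and $t=2N$, to the operators $\theta\mathcal P^*-(1-\theta)\Delta$ for $0\le\theta\le1$. For large $\lambda$, the method of continuity in $H^1\cap W^{1,2N}$ gives a solution $z$ of $\mathcal P^*[z]+\lambda z=-\mathcal P^*[\varphi]$ in this space. For both values of $t$ it satisfies $\|z\|_t\le c\lambda^{-1/2}$ and $\|\partial z\|_t\le c$. Hence
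$$\|z\|_\infty\le c\|z\|_{2N}^{1/2}\|\partial z\|_{2N}^{1/2}\le c\lambda^{-1/4}.$$
Fix $\lambda$ so that this is at most $\varepsilon$, and put $\psi:=\varphi+z$. Then $\mathcal B[v,\psi]=-\lambda\langle v,z\rangle_X$. $\square$

**Proposition 3.2.** *Let Assumptions 1.1 and 1.2 hold. If $2\le p<\infty$ and $(N-2)p<N$, then $m\in L^p(\mathbb R^N)$ and $\|m\|_p\le c\|m\|_2$, with $c$ independent of $K(\cdot)$.*

*Proof.* In Steps I and II we prove that
$$\|m\|_{L^p(Q)}\le c\|m\|_2\quad\text{for every unit cube }Q.\tag{3.2}$$
The constant will be the same for all operators in $\mathcal C_b$ and all constraints satisfying Assumption 1.2 for them. Multiplying $K(\cdot)$ by a number, we may assume $\|m\|_2=1$.

**Step I.** Let $\varepsilon:=1/(4\sqrt M)$. Let $e$ run over the $2M$ vectors $\pm e_1,\dots,\pm e_M$, and let $\psi_e$ be given by Lemma 3.1. For $k\ge1$ put $v=v_e:=\pi(k\psi_e)$ and $v^h:=J_hv\in\mathbf K$. The variational characterization of $\pi$ gives
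$$h\,\mathcal B[v^h,v^h-k\psi_e]=\langle v-v^h,v^h-k\psi_e\rangle_X=-\|v-v^h\|_2^2+\langle v^h-v,k\psi_e-v\rangle_X\le0 .$$
(This computation also appears in [18] and [13, Proposition 4.5].) Since $\|v^h\|_2\le1$, we get
$$\alpha'\|v^h\|_V^2\le\omega'+k\,\mathcal B[v^h,\psi_e]\le ck.$$
Letting $h\to0^+$, we obtain $v_e\in V$ and $\|v_e\|_V^2\le ck$.

As $(N-2)p<N$, there is a finite $t>2p$ with $V\subset L^t$. By Chebyshev's inequality,
$$|\{|v_e|>\varepsilon k\}|\le ck^{-t/2}.\tag{3.3}$$

**Step II.** Suppose that $x\in Q$ and $|v_e(x)|\le\varepsilon k$ for all $e$. Given $y\in K(x)$, choose $e$ with $\langle e,y\rangle\ge|y|/\sqrt M=4\varepsilon|y|$. The vector $\nu:=\psi_e(x)-v_e(x)/k$ satisfies $|\nu-e|\le2\varepsilon$. It is an outer normal to $K(x)$ at $v_e(x)$, so
$$2\varepsilon|y|\le\langle\nu,y\rangle\le\langle\nu,v_e(x)\rangle\le2\varepsilon k .$$
Thus $m(x)\le k$. By (3.3), $|Q\cap\{m>k\}|\le ck^{-t/2}$ for all $k\ge1$. Since $t/2>p$, (3.2) follows.

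**Step III.** For $j\in\mathbb Z^N$ and $0<\delta<1$ let $\eta(x):=\max\{e^{-|x-j|},\delta\}$. Multiplication by $\eta$ is an automorphism of both $X$ and $V$, and $|\nabla\eta|\le\eta$. Hence the form $\mathcal B[\eta^{-1}u,\eta v]$ corresponds to an operator in $\mathcal C_b$, with $b$ independent of $j$ and $\delta$.

The semigroup of this operator is $\eta e^{-t\mathbf A}\eta^{-1}$, and it leaves $\eta\mathbf K$ invariant. Apply (3.2) to the constraint $\eta(x)K(x)$ on $Q_j:=j+[0,1]^N$, and let $\delta\to0$. This gives $\|m\|_{L^p(Q_j)}\le c\|e^{-|\cdot-j|}m\|_2$. Since $p\ge2$,
$$\|m\|_p^2\le\sum_j\|m\|_{L^p(Q_j)}^2\le c\int_{\mathbb R^N}\sum_je^{-2|x-j|}m(x)^2dx\le c\|m\|_2^2.\qquad\square$$

For $2\le p\le\infty$, $\ell\in\{1,2\}$ and $\sigma$ as in (1.2), consider the condition
$$\sigma<\infty\quad\text{and}\quad\Big[\,(N-2)\sigma<N\quad\text{or}\quad\sigma\le1+\max\Big\{\frac{2p}N,\frac{p-2}\ell\Big\}\Big].\tag{C$_\ell$}$$

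**Theorem 3.3.** *Let $\Omega=\mathbb R^N$, $2\le p\le\infty$ and $s,q\ge1$. In (i) and (ii) suppose that Assumptions 1.1–1.3 and (2) hold and that $m\in L^p$.*

(i) *If the $A^{ij}$ are uniformly continuous and $(\mathrm C_1)$ holds, then (1) has a weak solution.*

(ii) *If $A^{ij}$ and $D^i$ are Lipschitz and $(\mathrm C_2)$ holds, then (1) has a strong solution, which belongs to $H^2(\mathbb R^N,\mathbb R^M)$.*

(iii) *Let $N\ge2$ and suppose that $(\mathrm C_\ell)$ fails. Then for $M=2$ and $\mathcal P=-\Delta+I$ there are $K(\cdot)$ and $f$, satisfying Assumptions 1.2, 1.3, (2) and $m\in L^p$, for which (1) has no weak solution (if $\ell=1$) or no strong solution (if $\ell=2$). Moreover, $K(\cdot)$ is invariant on every ball and $f$ is tangent for all $u\in K(x)$ and all $\xi$.*

*Proof.* (i), (ii). If $p=\infty$, then $m$ lies in every $L^{p'}$ with $2\le p'<\infty$, and we replace $p$ by a large $p'$.

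If $(N-2)\sigma<N$, put $p':=\max\{2,N(\sigma-1)/2\}$. Either $p'=2$ or $(N-2)p'<N$, so $m\in L^{p'}$ by Proposition 3.2. Also $\sigma\le1+2p'/N$, and we replace $p$ by $p'$.

We may therefore assume that $p<\infty$ and $\sigma\le1+\max\{2p/N,(p-2)/\ell\}$. In view of (1.3), Theorems 2.2 and 2.3 apply.

(iii). If $\sigma=\infty$, then $q\ge2$. We use Proposition 4.4 below with $\gamma=0$ and $\ell=1$. Its nonlinearity satisfies (2), because it has bounded support in $x$ and $|\xi|^2\le1+|\xi|^q$.

If $\sigma<\infty$, the failure of $(\mathrm C_\ell)$ forces $N\ge3$ and $p<\infty$. For $\gamma:=2/(\sigma-1)$ it means that
$$0<\gamma\le N-2,\qquad\gamma p<\min\{N,2\gamma+2\ell\}.$$
By (1.2), either $s=\sigma=(\gamma+2)/\gamma$ or $q=2\sigma/(\sigma+1)=(\gamma+2)/(\gamma+1)$. In both cases the nonlinearity in Proposition 4.4 satisfies (2). $\square$

**Remark 3.4.** For $p=2$ the conditions $(\mathrm C_1)$ and $(\mathrm C_2)$ coincide and give the table in the Introduction. By Remark 1.5, part (ii) contains [13, Theorem 3.4]. For $p=\infty$ both conditions reduce to $q<2$. Necessity is not claimed for $N=1$ or for a single equation.

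## 4. Variational inequalities and counterexamples

### 4.1. Bounded tangent perturbations

The following result is a variant of [12, Theorem 3.4] in which the resolvent need not be compact.

**Proposition 4.1.** *Let Assumptions 1.1 and 1.2 hold on an open set $\Omega$. Let $\Phi:\mathbf K\cap V\to X$ be continuous in the norm of $V$ and have bounded range. Suppose that $\Phi(u)(x)\in T_{K(x)}(u(x))$ a.e. for each $u$. Then $\mathbf Au=\Phi(u)$ for some $u\in\mathbf K\cap D(\mathbf A)$.*

*Proof.* **Step I.** The set $\mathbf K\cap V$ is nonempty, convex and closed in $V$. By the Lions–Stampacchia theorem [15], for each $g\in X$ there is a unique $u=Sg\in\mathbf K\cap V$ such that
$$\mathcal B[u,v-u]+\omega\langle u,v-u\rangle_X\ge\langle g,v-u\rangle_X\quad\text{for all }v\in\mathbf K\cap V.$$
Adding two such inequalities gives
$$\alpha\|Sg-Sg'\|_V^2\le\|g-g'\|_2\|Sg-Sg'\|_2.\tag{4.1}$$
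So $S:X\to V$ is Lipschitz. The image of a bounded set is relatively compact in $X$ by Lemma 2.1 (ii) with $p=r=2$. By (4.1) it is then relatively compact in $V$.

Schauder's theorem yields a fixed point $u$ of the map $w\mapsto S(\Phi(w)+\omega w)$. With $g:=\Phi(u)$ it satisfies
$$\mathcal B[u,v-u]\ge\langle g,v-u\rangle_X\quad\text{for all }v\in\mathbf K\cap V.\tag{4.2}$$

**Step II.** Following [3], take $v=u^h:=J_hu$ in (4.2). Since $u-u^h=h\mathbf Au^h$, (1.1) gives
$$h(1-h\omega)\|\mathbf Au^h\|_2^2\le\mathcal B[u-u^h,u-u^h]+\mathcal B[u^h,u-u^h]\le h\langle g,\mathbf Au^h\rangle_X .$$
Thus $\mathbf Au^h$ stays bounded as $h\to0^+$. The graph of $\mathbf A$ is weakly closed, so $u\in D(\mathbf A)$.

**Step III.** Put $\nu:=g-\mathbf Au$. By (4.2) and density, $\langle\nu,v-u\rangle_X\le0$ for all $v\in\mathbf K$. We make two choices of $v$.

For $v=J_hu$ we have $h^{-1}(v-u)=-J_h\mathbf Au\to-\mathbf Au$. Hence $\langle\nu,-\mathbf Au\rangle_X\le0$.

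For $v=\pi(u+hg)$, the function $h^{-1}|v-u-hg|$ is at most $|g|$, and it tends to $0$ a.e. by tangency. Hence $h^{-1}(v-u)\to g$ in $X$, and $\langle\nu,g\rangle_X\le0$.

Adding the two inequalities gives $\|\nu\|_2^2\le0$. $\square$

### 4.2. Examples of constraints

**Example 4.2.** Let $K(x)=\prod_k[\underline\tau_k(x),\overline\tau_k(x)]$ with $\underline\tau_k,\overline\tau_k\in H^1$. The gradients of two Sobolev functions agree a.e. where the functions agree. So for Assumption 1.3 (2) it suffices that $f_k\le0$ when $u_k=\overline\tau_k(x)$ and $\xi_k=\nabla\overline\tau_k(x)$, and that $f_k\ge0$ when $u_k=\underline\tau_k(x)$ and $\xi_k=\nabla\underline\tau_k(x)$. Here $\xi_k$ is the $k$-th row of $\xi$. This is the usual condition in the method of sub- and supersolutions, and it is weaker than tangency for all $\xi$.

**Example 4.3.** Let $N\ge2$, $0\le\gamma\le N-2$ and $\ell\in\{1,2\}$. Put
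$$k:=\min\{N,2\gamma+2\ell\}\ge\gamma+2,\qquad d:=N-k\in[0,N-2].$$
Choose a compact set $E\subset\{(0,0)\}\times[0,1]^{N-2}$ carrying a probability measure $\mu$ such that $\mu(B(z,t))\asymp t^d$ for $z\in E$, $0<t\le1$. For $d=0$ take a point. Otherwise take the product of $N-2$ copies of a self-similar subset of $[0,1]$ of dimension $d/(N-2)$. Let $R:=N+2$, so that $B(z,2)\subset B_R$ for $z\in E$.

Let $W_t$ be the heat kernel, and let
$$G_b:=\Gamma(b/2)^{-1}\int_0^\infty t^{b/2-1}e^{-t}W_t\,dt$$
be the Bessel kernel [20, Chapter V, §3]. It decays exponentially, and for $b<N$ it satisfies $G_b\asymp|x|^{b-N}$ on bounded sets. The formula shows that $e^{-t}W_t*G_b\le G_b$ if $b\ge2$. Define
$$\tau:=G_{k-\gamma}*\mu\ \text{ if }\gamma>0,\qquad\tau:=G_{N+1}\ \text{ if }\gamma=0,\qquad K(x):=[-\tau(x),\tau(x)]^2,$$
redefining $\tau$ to be $1$ on the null set $E$.

Since $e^{-t}W_t*\tau\le\tau$, the constraint is invariant for $\mathcal P=-\Delta+I$ on $\mathbb R^N$. It is also invariant on every ball, because Dirichlet heat kernels are dominated by $W_t$. Summing over dyadic annuli centred at $x$ gives
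$$\tau(x)\asymp\operatorname{dist}(x,E)^{-\gamma},\qquad x\in B_R\setminus E.\tag{4.3}$$
The $t$-neighbourhood of $E$ has measure at most $ct^k$ for $t\le1$. Hence $m\in L^2\cap L^p$ for $p\ge2$ whenever $\gamma p<k$. If $\gamma=0$, then $m\in L^2\cap L^\infty$.

### 4.3. Systems without solutions

We keep the notation of Example 4.3. For $a,b\ge0$ let
$$\Theta(a,b):=\min\big\{a^{\frac{\gamma+2}\gamma},\,b^{\frac{\gamma+2}{\gamma+1}}\big\}\ \text{ if }\gamma>0,\qquad\Theta(a,b):=b^2\ \text{ if }\gamma=0.$$
The function $\Theta$ is nondecreasing in each variable, and $\Theta(t^{-\gamma}a,t^{-\gamma-1}b)=t^{-\gamma-2}\Theta(a,b)$.

Below, $\{i,j\}=\{1,2\}$, and $e_1,e_2$ are coordinate vectors of $\mathbb R^N$. Put $\Sigma_i:=\{x\in B_R\mid|x_i|>|x_j|\}$ and, for $\Lambda>0$,
$$f_i(x,u,\xi):=\Lambda\,\mathbf 1_{\Sigma_i}(x)\Big(\operatorname{sgn}x_i-\frac{u_i}{\tau(x)}\Big)\big(1+\Theta(|u|,|\xi|)\big).\tag{4.4}$$
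For $u\in K(x)$ we have $f_i\le0$ if $u_i=\tau(x)$, and $f_i\ge0$ if $u_i=-\tau(x)$. So $f$ is tangent for all $\xi$. Moreover,
$$x_if_i\ge0,\qquad|f|\le2\Lambda\mathbf 1_{B_R}\big(1+\Theta(|u|,|\xi|)\big).$$

**Proposition 4.4.** *Let $\mathcal P=-\Delta+I$, let $K(\cdot)$ be as in Example 4.3 and let $f$ be given by (4.4). If $\Lambda$ is large enough, then (1) has no weak solution in $H^\ell_{loc}(\mathbb R^N,\mathbb R^2)$.*

*Proof.* Let $u$ be a weak solution and put $\nu_i:=f_i(\cdot,u,\partial u)$. Then $\nu_i\in L^1$, it vanishes outside $\Sigma_i$, and $y_i\nu_i(y)\ge0$. The Fourier transform shows that $u_i=G_2*\nu_i$. Write $G_2(x)=g(|x|)$. The formula for $G_2$ gives $-g'(\rho)\asymp\rho^{1-N}$ for $0<\rho\le2R$.

For $z\in E$ and $0<t\le1$ define
$$I_i(z,t):=\int\frac{y_i\nu_i(y)}{(t+|y-z|)^N}\,dy,$$
which is nonincreasing in $t$. The balls $B(z\pm te_i,t/2)$ lie in $\Sigma_i$. On them $\tau\asymp t^{-\gamma}$ by (4.3), and $u_j$ is a smooth solution of $\Delta u_j=u_j$. All constants in Steps I–III are independent of $\Lambda$, $u$, $z$ and $t$.

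**Step I.** Let $x=z\pm te_i$. Then $x_j=0$ and $|x-y|\le t+|y-z|$, so
$$\partial_ju_j(z\pm te_i)=\int\frac{-g'(|x-y|)}{|x-y|}\,y_j\nu_j(y)\,dy\ge c\,I_j(z,t).\tag{4.5}$$

**Step II.** Fix $i$, and let $x^*$ be the reflection of $x$ in the hyperplane $\{x_i=0\}$. Put
$$S:=B(z+te_i,t/4),\qquad w(x):=u_i(x)-u_i(x^*),\qquad\tilde\nu(y):=|\nu_i(y)|+|\nu_i(y^*)|.$$
The sign of $\nu_i$ implies that, for a.a. $x\in S$,
$$w(x)=\int_{\{y_i>0\}}\big(g(|x-y|)-g(|x^*-y|)\big)\tilde\nu(y)\,dy\ge0 .$$
For $x\in S$ and $y\in B_R$ with $y_i>0$ we have $|x^*-y|^2-|x-y|^2=4x_iy_i$ and $4|x^*-y|\ge t+|y-z|$. So the kernel in this integral is at most
$$\frac{c\,t\,y_i}{(t+|y-z|)\,|x-y|^{N-1}}.$$
Also $\int_S|x-y|^{1-N}dx\le ct^N(t+|y-z|)^{1-N}$, as one sees by treating $|y-z|\le3t$ and $|y-z|>3t$ separately. Therefore $\int_Sw\,dx\le ct^{N+1}I_i(z,t)$. The definition of $I_i$ gives $\int_S\tilde\nu\,dx\le ct^{N-1}I_i(z,t)$ directly. Together,
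$$\int_S(w+t^2\tilde\nu)\,dx\le c\,t^{N+1}I_i(z,t).\tag{4.6}$$

Call a point $x$ *$t$-active* if $\Lambda\big(1+\Theta(|u(x)|,|\partial u(x)|)\big)\ge t^{-\gamma-2}$. Suppose that $x\in S$ and that both $x$ and $x^*$ are $t$-active. If $u_i(x)\ge\tau(x)/2$ and $u_i(x^*)\le-\tau(x^*)/2$, then $w(x)\ge ct^{-\gamma}$. Otherwise (4.4) gives $\tilde\nu(x)\ge\frac12t^{-\gamma-2}$. In either case the integrand in (4.6) is at least $ct^{-\gamma}$.

Hence there is $\delta>0$ with the following property. If $t$-active points fill at least $3/4$ of each of the two balls $B(z\pm te_i,t/4)$, then
$$I_i(z,t)\ge\delta t^{-\gamma-1}.\tag{4.7}$$
Indeed, the points $x\in S$ with $x$ and $x^*$ both $t$-active then fill at least half of $S$.

**Step III.** We need a compactness fact. Given $c_0,C_0>0$, there is $\eta>0$ such that if
$$\Delta v=t^2v\ \text{ in }B_{1/2},\qquad0\le t\le1,\qquad|v|\le C_0,\qquad|\nabla v(0)|\ge c_0,\tag{4.8}$$
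then $\min\{|v|,|\nabla v|\}\ge\eta$ on at least $3/4$ of $B_{1/4}$.

Suppose not, and let $(v_n,t_n)$ violate this with $\eta=1/n$. By interior estimates, a subsequence of $(v_n)$ converges in $C^1_{loc}(B_{1/2})$ to a solution $v$ of (4.8). The function $v|\nabla v|^2$ is real analytic and not identically zero, so its zero set is null. Thus, for some $\eta_0>0$, the set $\{\min\{|v|,|\nabla v|\}\le\eta_0\}$ fills less than $1/4$ of $B_{1/4}$. For large $n$ it contains the corresponding set for $v_n$ and $1/n$, a contradiction.

Now let $t\le1/2$ and assume that $I_j(z,2t)\ge\delta(2t)^{-\gamma-1}$. By monotonicity of $I_j$, (4.5) and $|u_j|\le\tau$, both functions
$$v(y):=t^\gamma u_j(z\pm te_i+ty)$$
satisfy (4.8) with fixed constants $c_0,C_0$. Hence
$$\Theta(|u|,|\partial u|)\ge\Theta(\eta,\eta)\,t^{-\gamma-2}$$
on at least $3/4$ of each ball $B(z\pm te_i,t/4)$. If $\Lambda\ge1/\Theta(\eta,\eta)$, these points are $t$-active, and (4.7) follows.

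**Step IV.** Fix $\Lambda\ge\max\{2^{\gamma+2},1/\Theta(\eta,\eta)\}$. For $1/2\le t\le1$ every point is $t$-active, so (4.7) holds for $i=1,2$. By Step III and induction, (4.7) holds for both $i$, all $z\in E$ and all $t\in(0,1]$. From (4.5) and the interior gradient estimate we obtain constants $c_1,c_2>0$ such that
$$c_1t^{-\gamma-1}\le\partial_2u_2(z+te_1)\le c_2t^{-\gamma-1},\qquad z\in E,\ 0<t\le1 .$$

Choose $L\ge2$ with $c_2L^{-\gamma-1}\le c_1/2$, and put $U:=\partial_1^{\ell-1}\partial_2u_2$. For every $z\in E$ and $t\le1/L$ there is $t'\in[t,Lt]$ such that
$$|U(z+t'e_1)|\ge ct^{-\gamma-\ell}.$$
For $\ell=1$ take $t'=t$. For $\ell=2$ apply the mean value theorem on $[t,Lt]$.

On $B(z+t'e_1,t/2)$ we have $\Delta U=U$, so $U^2$ is subharmonic there. Its integral over this ball is therefore at least $ct^{N-2\gamma-2\ell}$. A maximal $t$-separated subset of $E$ has at least $ct^{-d}$ points, and the corresponding balls are disjoint. Since $N-d=k\le2\gamma+2\ell$,
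$$\int_{B_R\cap\{0<x_1<2Lt\}}U^2\,dx\ge c\,t^{\,k-2\gamma-2\ell}\ge c>0\qquad\text{for all }0<t\le1/L .$$
The measure of the domain of integration tends to zero with $t$. Hence $u\notin H^\ell(B_R,\mathbb R^2)$. $\square$

**Remark 4.5.** For $\gamma=0$ and $\ell=1$ the constraint is bounded and $f$ grows quadratically in $\xi$. Theorem 2.2 gives a weak solution for small $\Lambda$, while Proposition 4.4 excludes one for large $\Lambda$. So the smallness condition on $a$ in Theorem 2.2 cannot be dropped.

## References

The numbering of statements in [12] and [13] follows the arXiv versions.

[1] H. Amann, *Invariant sets and existence theorems for semilinear parabolic and elliptic systems*, J. Math. Anal. Appl. 65 (1978), 432–467.

[2] L. Boccardo, F. Murat, J.-P. Puel, *Résultats d'existence pour certains problèmes elliptiques quasilinéaires*, Ann. Scuola Norm. Sup. Pisa 11 (1984), 213–235.

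[3] H. Brezis, G. Stampacchia, *Sur la régularité de la solution d'inéquations elliptiques*, Bull. Soc. Math. France 96 (1968), 153–180.

[4] F. E. Browder, *The fixed point theory of multi-valued mappings in topological vector spaces*, Math. Ann. 177 (1968), 283–301.

[5] K. N. Chueh, C. C. Conley, J. A. Smoller, *Positively invariant regions for systems of nonlinear diffusion equations*, Indiana Univ. Math. J. 26 (1977), 373–392.

[6] A. Ćwiszewski, W. Kryszewski, *Constrained topological degree and positive solutions of fully nonlinear boundary value problems*, J. Differential Equations 247 (2009), 2235–2269.

[7] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987), 319–333.

[8] H. Dong, D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011), 889–941; arXiv:1003.0969.

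[9] S. Hildebrandt, K.-O. Widman, *Some regularity results for quasilinear elliptic systems of second order*, Math. Z. 142 (1975), 67–86.

[10] G. Kresin, V. Maz'ya, *Invariant convex bodies for strongly elliptic systems*, arXiv:1412.2217.

[11] W. Kryszewski, M. Maciejewski, *Degree for weakly upper semicontinuous perturbations of quasi-$m$-accretive operators*, arXiv:2008.06579.

[12] W. Kryszewski, J. Siemianowski, *The Bolzano mean-value theorem and partial differential equations*, J. Math. Anal. Appl. 457 (2018), 1452–1477; arXiv:1611.01627.

[13] W. Kryszewski, J. Siemianowski, *Constrained semilinear elliptic systems on $\mathbb R^N$*, Adv. Differential Equations 26 (2021), 459–504; arXiv:2001.07272.

[14] H. J. Kuiper, *Invariant sets for nonlinear elliptic and parabolic systems*, SIAM J. Math. Anal. 11 (1980), 1075–1103.

[15] J.-L. Lions, G. Stampacchia, *Variational inequalities*, Comm. Pure Appl. Math. 20 (1967), 493–519.

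[16] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[17] L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115–162.

[18] E. M. Ouhabaz, *Invariance of closed convex sets and domination criteria for semigroups*, Potential Anal. 5 (1996), 611–625.

[19] S. I. Pohozaev, *On equations of the form $\Delta u=f(x,u,Du)$*, Mat. Sb. 113 (1980), 324–338.

[20] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[21] H. F. Weinberger, *Invariant sets for weakly coupled parabolic and elliptic systems*, Rend. Mat. 8 (1975), 295–310.
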